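\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sec}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Autocorrelations for a single random matrix]{Microscopic autocorrelations of the characteristic polynomial of a single random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Killip and Ryckman \cite{KR} found the microscopic limit of the mean autocorrelations of the characteristic polynomial in the circular $\beta$-ensemble. Our aim is to decide when their formula holds without the mean, that is, for one large matrix. We find the exact range of $\beta$, endpoint included, for any number of factors.

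We first recall the model. For $\beta>0$, the circular $\beta$-ensemble consists of $n$ points $e^{i\theta_j}$ with joint density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. Its characteristic polynomial is
\begin{equation}\label{E:Z}
Z_n(z)=\prod_{j=1}^n\bigl(1-z^{-1}e^{i\theta_j}\bigr).
\end{equation}
Fix integers $q,r\geq1$, and write $R=q+r$ and $\gamma=2/\beta$. The autocorrelation of $Z_n$ is the random entire function
\begin{equation}\label{E:A}
A_n(x)=\int_0^{2\pi}\prod_{j=1}^q Z_n(e^{i\theta+iw_j/n})\prod_{k=1}^r\overline{Z_n(e^{i\theta+iy_k/n})}\,\frac{d\theta}{2\pi}
\end{equation}
of $x=(w_1,\dots,w_q,\bar y_1,\dots,\bar y_r)\in\C^R$. (If $q$ or $r$ were zero, it would be identically one.) By rotation invariance, the mean of the integrand does not depend on $\theta$. The main theorem of \cite{KR} therefore says that
\begin{equation}\label{E:KR}
n^{-\gamma qr}\,\E A_n(x)\longrightarrow C_*\,\K(x).
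\end{equation}
Here $C_*>0$ is explicit, $\K(0)=1$, and $\K$ is determined by a linear system of ODEs; see \eqref{E:K}.

The case of two factors already shows what can happen when the mean is removed.

\begin{theorem}\label{T:two}
The convergence
$$
\frac{\int_0^{2\pi}Z_n(e^{i\theta+it/n})\overline{Z_n(e^{i\theta-it/n})}\,d\theta}{\int_0^{2\pi}|Z_n(e^{i\theta})|^2\,d\theta}
\longrightarrow\Gamma(\gamma+\tfrac12)\bigl(\tfrac2t\bigr)^{\gamma-\frac12}e^{-it}J_{\gamma-\frac12}(t)
$$
holds in probability for all $t>0$ if and only if $\beta\geq2$. Here $J_\nu$ is the Bessel function.
\end{theorem}

Thus the formula describes a typical matrix from Dyson's unitary or symplectic ensemble, but not one from the orthogonal ensemble. The general result is Theorem~\ref{T:main}. It shows that
$$
\frac{A_n(x)}{A_n(0)}\longrightarrow\K(x)\ \text{ in probability for all $x$}
\qquad\Longleftrightarrow\qquad
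\beta\geq\beta_c:=2\max(q,r)^2 .
$$
For $\beta>\beta_c$, and with a natural coupling of the different sizes $n$, we prove that
$$
n^{-\gamma qr}A_n(x)\longrightarrow C_*\,M\,\K(x)
$$
almost surely and in $L^1$, and we find the best exponent in the rate of convergence. The random factor $M$ does not depend on $x$, has mean one, and is almost surely non-zero. Taking expectations gives back \eqref{E:KR}. At $\beta=\beta_c$, convergence in $L^1$ persists exactly when $q\neq r$. For $\beta<\beta_c$, we find the order of magnitude of $A_n$ and show that $A_n/A_n(0)$ remains random along every subsequence. We do not identify a limit law in this last regime.

The right-hand side of \eqref{E:KR} is analytic in $\beta$, which was offered in \cite{KR} as evidence against a phase transition. The autocorrelations of an individual matrix do undergo one. It is a transition of the freezing type described in \cite{FK}, caused by the largest values of $|Z_n|$, and so it does not conflict with analyticity of local statistics such as that proved in \cite{LQVV}.

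Much has been learned about the means since \cite{KR}. Desrosiers and Liu \cite{DL} expressed the corresponding limits for the classical ensembles as multivariate hypergeometric functions. Valk\'o and Vir\'ag \cite{VV} obtained the microscopic limit of the normalized polynomial, the stochastic zeta function. Non-integer powers are treated by Assiotis and Najnudel \cite{AN} and by Chhaibi, M\'eliot, Najnudel, and Nikeghbali \cite{CMNN}.

The closest earlier work on the random variable \eqref{E:A} concerns $q=r$ and $x=0$, where the integrand is $|Z_n|^{2r}$. Lambert and Najnudel \cite{LN} proved that real powers of $|Z_n|$ converge to Gaussian multiplicative chaos throughout the subcritical range. This covers the convergence of $n^{-\gamma r^2}A_n(0)$ for $\beta>2r^2$. The critical mass is the subject of \cite{LNPZ}, and the coefficients of $Z_n$, which are related to the case $q=r=1$, are studied in \cite{NPS}. When $q\neq r$ the integrand oscillates, and its mean is smaller than the mean of its modulus by a power of $n$. We know of no earlier limit theorem for the random variable \eqref{E:A} in that case. The value of $\beta_c$, and convergence at the endpoint when $q\ne r$, agree with the phase diagram for complex cascades and complex Gaussian chaos \cite{DES,LRV}.

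We start from the tensor product recursion of \cite{KR}, but take Fourier coefficients in $\theta$ instead of expectations. At step $k$, the noise shifts frequencies by multiples of $k$. Different steps therefore draw on different Fourier coefficients, and Parseval's identity bounds their combined effect. This reduces the problem to the size of $\int|Z_n|^{2R}$, which involves no cancellation. For $\beta\leq\beta_c$, and for the optimality of the rate, we also use the theorem of Chhaibi, Madaule, and Najnudel \cite{CMN} on the maximum of $|Z_n|$.

\section{Preliminaries}

Implicit constants may depend on $\beta$, $q$, $r$, and on exponents and radii that have been fixed. They never depend on $k,\ell,m,n$.

Let $\omega,a_1,a_2,\dots$ be independent. Here $\omega$ is uniform on the unit circle and $a_k$ has density $\frac{\beta k}{2\pi}(1-|a|^2)^{\beta k/2-1}$ on the unit disk. We write $\E_m$ and $\PP_m$ for conditioning on $a_1,\dots,a_m$. Define trigonometric polynomials $u_k^\pm$, of degree at most $k$, by $u_0^\pm=1$ and
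\begin{equation}\label{E:Szego}
\begin{bmatrix}u_k^+(\theta)\\ u_k^-(\theta)\end{bmatrix}
=\begin{bmatrix}1&-a_ke^{-ik\theta}\\-\bar a_ke^{ik\theta}&1\end{bmatrix}
\begin{bmatrix}u_{k-1}^+(\theta)\\ u_{k-1}^-(\theta)\end{bmatrix}.
\end{equation}
Then $u_k^-(\theta)=\overline{u_k^+(\bar\theta)}$, and we abbreviate $u_k^+$ to $u_k$. This is the Szeg\H{o} recursion for the monic orthogonal polynomials $e^{ik\theta}u_k(\theta)$. We use the Killip--Nenciu model in the form given in \cite[Theorem~2.4]{KR}.

\begin{theorem}[{\cite[Theorem~1.2]{KN}}]
The function $Z_n$ defined by
\begin{equation}\label{E:KN}
Z_n(e^{i\theta})=u^+_{n-1}(\theta)-\omega e^{-in\theta}u^-_{n-1}(\theta)
\end{equation}
has the same law as \eqref{E:Z}.
\end{theorem}

From now on $Z_n$ is given by \eqref{E:KN}, which places all $n$ on one probability space.

We have $\E|a_k|^2=(1+\beta k/2)^{-1}$ and $\E|a_k|^{p}\lesssim k^{-p/2}$ for $p>0$. By \cite[Lemma~2.5]{KR} and Stirling's formula,
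\begin{equation}\label{E:mom}
\E\bigl\{(1-a_k)^z(1-\bar a_k)^w\bigr\}
=\frac{\Gamma(1+\frac{\beta k}2)\Gamma(1+\frac{\beta k}2+z+w)}{\Gamma(1+\frac{\beta k}2+z)\Gamma(1+\frac{\beta k}2+w)}
=e^{\gamma zw/k+O(k^{-2})},
\end{equation}
locally uniformly for $z,w$ in the right half-plane. For a fixed real $\theta$, rotation invariance shows that $u_k(\theta)/u_{k-1}(\theta)$ is independent of $a_1,\dots,a_{k-1}$ and has the law of $1-a_k$. Hence, for $t>0$ and $1\le m\leq k$,
\begin{equation}\label{E:growth}
\E_m|u_k(\theta)|^t\asymp(k/m)^{t^2/s^2}|u_m(\theta)|^t,\qquad\text{where }s:=\sqrt{2\beta}=2/\sqrt\gamma .
\end{equation}
For the same reason,
\begin{equation}\label{E:M}
M_m:=\frac1{\mu_m}\int_0^{2\pi}u_m^q\,\bar u_m^r\,\frac{d\theta}{2\pi},
\qquad\text{with}\quad
\mu_m:=\prod_{k=1}^m\E\bigl\{(1-a_k)^q(1-\bar a_k)^r\bigr\}\asymp m^{\gamma qr},
\end{equation}
is a martingale with mean one.

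Let $\|\cdot\|_t$ be the norm in $L^t(d\theta/2\pi)$. A trigonometric polynomial $f$ of degree at most $m$ obeys Bernstein's inequality $\|f'\|_t\leq m\|f\|_t$ for $1\leq t\leq\infty$. By Taylor's formula,
\begin{equation}\label{E:shift}
\|f(\cdot+z)-f\|_t\leq(e^{m|z|}-1)\|f\|_t\qquad(z\in\C).
\end{equation}
Also, $|f|\geq\frac12\|f\|_\infty$ on some interval of length $1/m$. It follows that
\begin{equation}\label{E:N}
N_m(t):=m^{1/t}\|u_m\|_t\quad\text{satisfies}\quad N_m(t')\lesssim N_m(t)\quad\text{for }0<t\leq t'\leq\infty.
\end{equation}
The natural scale for these quantities, when $t>s$, is
$$
h_m:=m^{2/s}(\log 2m)^{-3/(2s)}.
$$

\begin{theorem}[\cite{CMN}]\label{T:CMN}
The sequence $\max_{|z|=1}\log|Z_n(z)|-\log h_n$ is tight.
\end{theorem}

Since $|Z_{m+1}|\leq2|u_m|$ on the circle, this implies that $h_m/\|u_m\|_\infty$ is tight. To estimate $N_m(t)$ for finite $t$, we use Bramson's barrier method \cite{Bramson}, as was done for the maximum in \cite{CMN}. It requires a standard random walk estimate, whose short proof follows an idea from \cite{DSW}.

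\begin{lemma}\label{L:walk}
Let $S_k$ be the partial sums of independent centered variables $\xi_i$ with $\E\xi_i^2\gtrsim1$ and $\E\xi_i^8\lesssim1$. Uniformly for $\lambda\geq1$ and $v\in\R$,
$$
\PP(v\leq S_k\leq v+1)\lesssim k^{-1/2},\qquad
\PP(S_i\leq\lambda+i^{1/4}\text{ for all }i\leq k)\lesssim\lambda k^{-1/2}.
$$
\end{lemma}

\begin{proof}
The first bound follows from the Berry--Esseen theorem. For the second, let $\tau$ be the first $i$ with $S_i>\lambda+i^{1/4}$. Put $p_k=\PP(\tau>k)$ and $Y=(\lambda+k^{1/4}-S_k)_+$. Comparing second and fourth moments gives $\E Y\geq\frac12\E|S_k|\gtrsim\sqrt k$. Both $Y$ and the indicator of $\{\tau>k\}$ decrease in each $\xi_i$. Harris's inequality and optional stopping thus give
$$
p_k\,\E Y\leq\E\{Y;\tau>k\}\leq\lambda+\E(\tau\wedge k)^{1/4}+\E|\xi_{\tau\wedge k}|.
$$
Now $|\xi_{\tau\wedge k}|\leq(\tau\wedge k)^{1/4}+\sum_i i^{-7/4}\xi_i^8$, and $\E(\tau\wedge k)^{1/4}\leq1+\sum_{1\le i<k}i^{-3/4}p_i$. Therefore
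$$
\sqrt k\,p_k\lesssim\lambda+\sum_{1\le i<k}i^{-5/4}\sqrt i\,p_i,
$$
and Gronwall's inequality completes the proof.
\end{proof}

\begin{proposition}\label{P:norms}
{\rm(i)} If $0<p<s<t\leq\infty$, then $\E N_m(t)^p\lesssim h_m^p$.

{\rm(ii)} As $m\to\infty$, we have $m^{-2}N_m(s)^s\to0$ and $N_m(s)/h_m\to\infty$ in probability.
\end{proposition}

\begin{proof}
Let $\Q$ be the law under which the ratios $u_k(0)/u_{k-1}(0)$ are still independent, but each is weighted by the $s$-th power of its modulus. By \eqref{E:mom}, the variable $\xi=s\log|u_{2m}(0)/u_m(0)|-2\log2$ satisfies
$$
\log\E_\Q e^{z\xi}=z^2\log2+O(1/m)\qquad(z\in\C,\ |z|\leq\tfrac12).
$$
So its mean is $O(1/m)$ and its eighth moment is bounded. Its variance is positive and tends to $2\log 2$. Set $X_0=0$ and
$$
X_i(\theta)=s\log|u_{2^i}(\theta)|-2i\log2\qquad(i\geq1),
$$
and write $X_i=X_i(0)$. Under $\Q$, this sequence differs by a bounded deterministic amount from a walk of the kind in Lemma~\ref{L:walk}. By \eqref{E:growth}, every function $F\geq0$ of $X_1,\dots,X_i$ satisfies
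\begin{equation}\label{E:tilt}
2^i\,\E F\asymp\E_\Q\{e^{-X_i}F\}.
\end{equation}

In proving (i) we may assume $t<\infty$, by \eqref{E:N}. We may also assume $m=2^j$ with $j\geq1$, by \eqref{E:growth} and Jensen's inequality. Given $\lambda\geq1$, define the barrier
$$
z_i=\lambda-\tfrac32\log i+\min(i,j-i)^{1/4}\qquad(1\leq i\leq j).
$$
We claim that, uniformly in $\lambda$, $i\leq j$, and $v\in\R$,
\begin{equation}\label{E:ballot}
\Q\bigl(X_k\leq z_k\text{ for }1\le k<i,\ \ 0\leq X_i-z_i+v\leq1\bigr)\lesssim\lambda(1+v_+)\,i^{-3/2}.
\end{equation}
Indeed, on this event $X_k\leq\lambda+k^{1/4}$ and $X_{i-k}-X_i\leq v+1+k^{1/4}$ for $1\leq k\leq i/3$. These two conditions concern the first and last thirds of the increments. Once those are given, the sum of the remaining increments must lie in a prescribed unit interval. Three applications of Lemma~\ref{L:walk} prove \eqref{E:ballot}.

Let $\Omega$ be the event that $X_i(\theta)\leq z_i$ for all $\theta$ and all $1\le i\leq j$. If $i$ is the first index at which this fails, then $X_i(\theta)\geq z_i-s\log2$ on an interval of length $2^{-i}$. By Markov's inequality, \eqref{E:tilt}, and \eqref{E:ballot},
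\begin{align*}
\PP(\Omega^c)&\lesssim\sum_{i=1}^j2^i\,\PP\bigl(X_k\leq z_k\text{ for }1\le k<i,\ \ X_i\geq z_i-s\log2\bigr)\\
&\lesssim\sum_{i=1}^j\lambda\,i^{-3/2}e^{-z_i}\lesssim\lambda e^{-\lambda}.
\end{align*}
With $\vartheta=t/s>1$, the same two formulas give
$$
\E\bigl\{(N_m(t)/h_m)^t;\Omega\bigr\}
\lesssim j^{3\vartheta/2}\,\E_\Q\bigl\{e^{(\vartheta-1)X_j};\ X_k\leq z_k\text{ for }1\le k\leq j\bigr\}
\lesssim\lambda e^{(\vartheta-1)\lambda}.
$$
Consequently $\PP(N_m(t)>e^{\lambda/s}h_m)\lesssim\lambda e^{-\lambda}$, which proves (i).

For $t=s$, \eqref{E:tilt} and Lemma~\ref{L:walk} give $\E\{m^{-2}N_m(s)^s;\Omega\}\lesssim\lambda j^{-1/2}$. This proves the first claim in (ii) along powers of two, and \eqref{E:growth} extends it to all $m$.

For the second claim, fix $\eta\in(0,1)$ and an integer $l\geq1$. Let $k=2^lm$, and let $\Omega'$ be the event $\eta\leq\|u_k\|_\infty/h_k\leq1/\eta$. On this event, $|u_k|/h_k\in[\eta/2,1/\eta]$ on an interval of length $1/k$. We weight $u_k(\theta)/u_m(\theta)$ as in the definition of $\Q$ and apply the first bound of Lemma~\ref{L:walk} to the $l$ dyadic blocks between $m$ and $k$. For large $m$, this yields
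\begin{align*}
\PP_m(\Omega')&\leq k\int_0^{2\pi}\PP_m\bigl(|u_k(\theta)|/h_k\in[\eta/2,1/\eta]\bigr)\,d\theta\\
&\leq C_\eta\,k\,h_k^{-s}\,\|u_m\|_s^s\,2^l\,l^{-1/2}
\leq 2C_\eta\,l^{-1/2}\bigl(N_m(s)/h_m\bigr)^s .
\end{align*}
Hence $\PP(N_m(s)\leq Kh_m)\leq1-\PP(\Omega')+2C_\eta K^sl^{-1/2}$ for any $K$. By (i) and Theorem~\ref{T:CMN}, $\PP(\Omega')\to1$ as $\eta\to0$, uniformly in $k$. Now let $m\to\infty$, then $l\to\infty$, and then $\eta\to0$.
\end{proof}

\section{The recursion for Fourier coefficients}

For $\phi\in\C^R$, write $|\phi|=\max|\phi_p|$, and let $G_k(\theta)$ be the vector with components
$$
G_k(\theta)_\eps=\prod_{p=1}^Ru_k^{\eps_p}(\theta+\phi_p),\qquad\eps\in\{+1,-1\}^R.
$$
Its Fourier coefficients $\hat G_k(\ell)=\int G_k(\theta)e^{-i\ell\theta}\frac{d\theta}{2\pi}$ are entire in $\phi$ and vanish for $|\ell|>Rk$. Let $\Sec_j$ be the set of $\eps$ with exactly $j$ minus signs. Let $\eps_*\in\Sec_r$ consist of $q$ plus signs followed by $r$ minus signs. Decompose
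$$
\begin{bmatrix}1&-a\\-\bar a&1\end{bmatrix}^{\otimes R}=\sum_{|\nu|\leq R}T^\nu(a),
$$
where $T^\nu$ retains the entries whose column lies in $\Sec_{j+\nu}$ and whose row lies in $\Sec_j$, for some $j$. Then $T^\nu(e^{it}a)=e^{i\nu t}T^\nu(a)$. Moreover $T^0(a)=I+O(|a|^2)$, and $T^\nu(a)=O(|a|)$ for $\nu\neq0$.

Let $V(\phi)$ be the diagonal matrix with entries $\frac i2\,\eps\cdot\phi$, and put $T_k^\nu=e^{-kV(\phi)}T^\nu e^{kV(\phi)}$. Equations \eqref{E:Szego} and \eqref{E:KN} become
\begin{align}
\hat G_k(\ell)&=\sum_\nu T_k^\nu(a_k)\,\hat G_{k-1}(\ell+\nu k),\label{E:rec}\\
A_n(x)&=\sum_\nu\bigl[T_n^\nu(\omega)\,\hat G_{n-1}(\nu n)\bigr]_{\eps_*}\qquad\text{with }\phi=x/n.\label{E:last}
\end{align}
Terms with $\nu\neq0$ have mean zero. Setting $B_k=\E T_k^0(a_k)$ and $B_{k,m}=B_k\cdots B_{m+1}$, we obtain
\begin{equation}\label{E:cond}
\E_m\hat G_k(\ell)=B_{k,m}\hat G_m(\ell),\qquad
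\E_mA_n(x)=\bigl[T_n^0(1)B_{n-1,m}\hat G_m(0)\bigr]_{\eps_*}
\end{equation}
for $m\le k$ and $m<n$. The last expression involves only components in $\Sec_r$.

We can now describe the limit in \eqref{E:KR}. On $\C^{\Sec_r}$, let $\chi$ be the vector of ones. Let $\Delta$ be the matrix whose entry is one when two sign vectors differ in exactly two places, and zero otherwise. By \cite[Lemma~3.4]{KR}, the problem
$$
t\,\partial_t\psi=\bigl(tV(x)+\gamma(\Delta-qr)\bigr)\psi,\qquad\psi(0,x)=\chi,
$$
has a unique solution that is entire in $(t,x)$. (The function called $\Psi$ there is $t^{\gamma qr}\psi$.) Define
\begin{equation}\label{E:K}
\K(x)=e^{-\frac i2\eps_*\cdot x}\binom Rr^{-1}\sum_{\eps\in\Sec_r}\psi(1,x)_\eps,
\qquad C_*=\prod_{p=1}^r\frac{\Gamma(\gamma p)}{\Gamma(\gamma(q+p))}.
\end{equation}

Fix $\rho>0$ and write $|f|_\rho=\sup_{|x|\leq\rho}|f(x)|$. Our first lemma repeats the argument of \cite{KR}, keeping track of the error.

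\begin{lemma}\label{L:mean}
On $\C^{\Sec_r}$ we have $\|B_{k,m}\|\lesssim\mu_k/\mu_m$ whenever $0\leq m\leq k$ and $k|\phi|\leq\rho$. Moreover,
$$
\bigl|n^{-\gamma qr}\E A_n-C_*\K\bigr|_\rho\lesssim n^{-1}\log 2n.
$$
\end{lemma}

\begin{proof}
The restriction of $\E T^0(a_k)$ to $\Sec_r$ has non-negative entries, and each row sum is $\sum_p\binom qp\binom rp\E|a_k|^{2p}=\mu_k/\mu_{k-1}$. Dividing by this number gives a stochastic matrix
$$
P_k=I+\tfrac\gamma k(\Delta-qr)+O(k^{-2}).
$$
The error term annihilates $\chi$. The first claim follows from the formula
$$
B_{k,m}=\frac{\mu_k}{\mu_m}\,e^{-kV(\phi)}P_k\,e^{V(\phi)}P_{k-1}\cdots e^{V(\phi)}P_{m+1}\,e^{(m+1)V(\phi)}.
$$

All entries of $T^0(1)$ on $\Sec_r$ are one. So, with $V=V(x)$,
$$
\E A_n(x)=\mu_{n-1}e^{-\frac i2\eps_*\cdot x}\sum_{\eps\in\Sec_r}\bigl[e^{V/n}P_{n-1}\cdots e^{V/n}P_1e^{V/n}\chi\bigr]_\eps .
$$
Since $\psi(\frac kn)=\chi+O(\frac kn)$, the differential equation gives $e^{V/n}P_k\psi(\frac kn)=\psi(\frac{k+1}n)+O(\frac1{kn})$. Also $e^{V/n}\chi=\psi(\frac1n)+O(\frac1n)$. Summing the errors shows that the vector in brackets is $\psi(1)+O(n^{-1}\log 2n)$. Finally, $\binom Rr\mu_{n-1}=(C_*+O(\frac1n))n^{\gamma qr}$ by \cite[Lemma~3.2]{KR}.
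\end{proof}

We turn to fluctuations. Their size at scale $m$ will be
$$
\sigma_m:=m^{-1/2}\|u_m\|_{2R}^R=m^{-1}N_m(2R)^R .
$$
When $Y>0$ is a function of $a_1,\dots,a_m$, we write $X=\OO_m(Y)$ to mean that $\E_m|X|^p\leq C_pY^p$ for every $p>0$, with deterministic constants $C_p$.

\begin{proposition}\label{P:upper}
Fix $L>1$. For $1\leq m\leq k\leq Lm$ and $\ell\in\Z$,
\begin{equation}\label{E:upper}
\sup_{|\phi|\leq\rho/m}\bigl|\hat G_k(\ell)-B_{k,m}\hat G_m(\ell)\bigr|=\OO_m(\sigma_m).
\end{equation}
If $Rm<n\leq Lm$, then $|A_n-\E_mA_n|_\rho=\OO_m(\sigma_m)$.
\end{proposition}

\begin{proof}
By Cauchy's formula, it is enough to prove \eqref{E:upper} without the supremum, uniformly for $|\phi|\leq2\rho/m$. Parseval's identity, H\"older's inequality, and \eqref{E:shift} give
\begin{equation}\label{E:Parseval}
\sum_\ell|\hat G_m(\ell)|^2\lesssim m\sigma_m^2 .
\end{equation}
Let $d_k(\ell)=\hat G_k(\ell)-B_{k,m}\hat G_m(\ell)$ and $U_j^\nu=T_j^\nu(a_j)-\E T_j^\nu(a_j)$. Iterating \eqref{E:rec} expresses $d_k(\ell)$ as a sum of martingale differences:
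$$
d_k(\ell)=\sum_{j=m+1}^kB_{k,j}\sum_\nu U_j^\nu\bigl\{d_{j-1}(\ell+\nu j)+B_{j-1,m}\hat G_m(\ell+\nu j)\bigr\}.
$$
All the $B$'s here are bounded, since $B_j=I+O(1/m)$. Fix $p\geq2$. The matrix $U_j^\nu$ is independent of the vector it multiplies. Its $L^p$ norm is $O(m^{-1/2})$, and is $O(m^{-1})$ when $\nu=0$. Put $D_k=\sup_\ell(\E_m|d_k(\ell)|^p)^{2/p}$. The inequalities of Burkholder and Minkowski give
$$
D_k\lesssim\frac1m\sum_{j=m+1}^kD_{j-1}
+\sup_\ell\sum_{j=m+1}^k\Bigl(\frac1m\sum_{0<|\nu|\leq R}|\hat G_m(\ell+\nu j)|^2+\frac1{m^2}|\hat G_m(\ell)|^2\Bigr).
$$
For $\nu\neq0$ the map $j\mapsto\ell+\nu j$ is injective. So the second term is $O(\sigma_m^2)$ by \eqref{E:Parseval}, and Gronwall's inequality yields $D_k\lesssim\sigma_m^2$. This proves \eqref{E:upper}.

If $n>Rm$, then $\hat G_m(\nu n)=0$ for $\nu\neq0$. By \eqref{E:last} and \eqref{E:cond},
$$
A_n-\E_mA_n=\sum_\nu[T_n^\nu(\omega)\,d_{n-1}(\nu n)]_{\eps_*},
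$$
and the second claim follows from the first.
\end{proof}

Fluctuations created at a scale $m\ll n$ change the amplitude of $A_n$ but have little effect on its dependence on $x$. The next result makes this precise for every $\beta$. Put
$$
\tau_m:=m^{-\gamma qr}\sigma_m ,
$$
and for $n>R$ let $m_n$ be the largest power of two that is smaller than $n/R$.

\begin{proposition}\label{P:factor}
We have $M_{2m}-M_m=\OO_m(\tau_m)$ and
\begin{equation}\label{E:factor}
n^{-\gamma qr}\bigl|A_n-M_{m_n}\E A_n\bigr|_\rho\leq\sum_{m=1,2,4,\dots,m_n}\OO_m\bigl(\tfrac mn\,\tau_m\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Restrict all vectors to $\Sec_r$. At $\phi=0$ we have $\hat G_m(0)=\mu_mM_m\chi$, so the first claim is a case of \eqref{E:upper}. The vector
$$
W_m(\phi):=\hat G_m(0)-M_mB_{m,0}\chi
$$
vanishes at $\phi=0$, and by \eqref{E:cond},
\begin{equation}\label{E:W}
\E_mA_n-M_m\E A_n=\bigl[T_n^0(1)B_{n-1,m}W_m\bigr]_{\eps_*}.
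\end{equation}
Now
$$
W_{2m}-B_{2m,m}W_m=\bigl(\hat G_{2m}(0)-B_{2m,m}\hat G_m(0)\bigr)-(M_{2m}-M_m)B_{2m,0}\chi .
$$
By \eqref{E:upper} and Lemma~\ref{L:mean}, the supremum of this over $|\phi|\leq\rho/m$ is $\OO_m(\sigma_m)$. By Schwarz's lemma, its supremum over $|\phi|\leq\rho/n$ is then $\OO_m(\frac mn\sigma_m)$. On the latter set we also have $W_1=O(1/n)$, while $\sigma_1\geq1$. Insert these bounds in
$$
B_{n-1,m_n}W_{m_n}=B_{n-1,1}W_1+\sum_{m=1,2,4,\dots,m_n/2}B_{n-1,2m}(W_{2m}-B_{2m,m}W_m)
$$
and use $\|B_{n-1,k}\|\lesssim(n/k)^{\gamma qr}$. This proves \eqref{E:factor} with $\E_{m_n}A_n$ in place of $A_n$.  Proposition~\ref{P:upper} bounds the difference between the two.
\end{proof}

In contrast, fluctuations created at scales comparable to $n$ do change the dependence on $x$.

\begin{proposition}\label{P:lower}
There are $x_*\in\C^R$ and $L>R$ with the following property. For each $\kappa\in\C$ there is $c>0$ such that, for large $n$ and $m=\lfloor n/L\rfloor$,
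$$
\PP_m\bigl(|A_n(x_*)-\kappa A_n(0)|\geq c\,\sigma_m\bigr)\geq c .
$$
\end{proposition}

\begin{proof}
We take $x_*=-i\Lambda\eps_*$ and $L=L_0\Lambda$, with $\Lambda\geq1$ and $L_0\geq16R$ to be chosen. Let $D=A_n(x_*)-\kappa A_n(0)$. We will bound its conditional variance from below by projecting onto monomials.

At $\phi=0$, every component of $G_m$ in $\Sec_{r+1}$ equals $g=u_m^{q-1}\bar u_m^{r+1}$, and $\|g\|_2^2=m\sigma_m^2$. At $\phi=x_*/n$, set
$$
\eta(\ell)=\max_{\eps\in\Sec_{r+1}}|\hat G_m(\ell)_\eps-\hat g(\ell)|.
$$
By \eqref{E:shift} and H\"older's inequality, $\|\eta\|_{\ell^2}\leq2^{R/2}(e^{R/L_0}-1)\|g\|_2$. Choose $L_0$, depending only on $R$, so that this is at most $\frac14\|g\|_2$.

For $m<k<k'<n$, let $\xi=a_ka_{k'}\bar\omega$ and $\ell=k+k'-n$. Multiplying out \eqref{E:rec} and \eqref{E:last} writes $A_n$ as a sum over sequences of sign vectors $\eps^{(m)},\dots,\eps^{(n)}=\eps_*$. By rotation invariance, a sequence contributes to $\E_m\{\bar\xi A_n\}$ only if $\eps^{(j)}$ lies in $\Sec_{r+1}$ for $j<k$, in $\Sec_r$ for $k\leq j<k'$, and in $\Sec_{r-1}$ for $k'\leq j<n$. At $x=0$ and at $x=x_*$, such a sequence contributes $-\hat G_m(\ell)_{\eps^{(m)}}$ times a positive deterministic weight. Let $H_j$ be the number of places where $\eps^{(j)}$ differs from $\eps_*$. The ratio of the weight at $x_*$ to the weight at $0$ is
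$$
\exp\Bigl\{\frac\Lambda n\sum_{j=m+1}^nj(H_j-H_{j-1})\Bigr\}
=\exp\Bigl\{-\frac\Lambda n\Bigl((m+1)H_m+\sum_{m<j<n}H_j\Bigr)\Bigr\}.
$$

Let $c_0$ and $c_*$ be the total weights at $0$ and at $x_*$. Then
\begin{equation}\label{E:proj}
|\E_m\{\bar\xi D\}|\geq|c_*-\kappa c_0|\,|\hat g(\ell)|-c_*\,\eta(\ell).
\end{equation}
Furthermore, with $C$ independent of $\Lambda$,
\begin{equation}\label{E:weights}
c_*\leq e^{-\Lambda(n-k')/n}c_0,\qquad
c_*\geq e^{-\Lambda(k+n-k')/n}\,\E|\xi|^2,\qquad
c_0\leq CL^C\,\E|\xi|^2 .
\end{equation}
The first inequality holds because $H_j\geq1$ for $k'\leq j<n$. For the second, keep only one sequence: the one obtained from $\eps_*$ by reversing the first sign when $j<k$ and the last sign when $k'\leq j<n$. The third follows from $\|B_j\|\leq1+O(1/j)$ at $\phi=0$, together with $\|\E\{\bar a_kT^1(a_k)\}\|\lesssim\E|a_k|^2$.

Consider two families of pairs $(k,k')$. In both, $\ell$ takes all values with $|\ell|\leq Rm$, and $k'=n-k+\ell$. Note that $Rm\leq n/16$.
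\begin{itemize}
\item In the first family, $\frac5{16}n\leq k\leq\frac7{16}n$. Then $\frac12n\leq k'\leq\frac34n$, so $c_*\leq e^{-\Lambda/4}c_0$.
\item In the second family, $Rm<k\leq2Rm$. Then $k+n-k'\leq5Rm$, so $c_*\geq c_0/(eCL^C)$. We fix $\Lambda$ so large that this implies $c_*\geq4e^{-\Lambda/4}c_0$.
\end{itemize}
Use the first family if $|\kappa|\geq2e^{-\Lambda/4}$, and the second otherwise. In either case, $|c_*-\kappa c_0|\geq\frac12c_*$ throughout the family.

The monomials $\xi$ are centered and mutually orthogonal. We have $\E|\xi|^2\gtrsim n^{-2}$, and $c_*\geq e^{-\Lambda}\E|\xi|^2$ by \eqref{E:weights}. The number of values of $k$ is of order $n$. Thus Bessel's inequality and \eqref{E:proj} give
$$
\E_m|D-\E_mD|^2\gtrsim\frac1n\sum_\ell\bigl(\tfrac12|\hat g(\ell)|-\eta(\ell)\bigr)_+^2\geq\frac{\|g\|_2^2}{16n}\gtrsim\sigma_m^2 .
$$
On the other hand, $\E_m|D-\E_mD|^4\lesssim\sigma_m^4$ by Proposition~\ref{P:upper}. Let $D'$ be a conditionally independent copy of $D$. The Paley--Zygmund inequality gives $\PP_m(|D-D'|\geq2c\sigma_m)\geq2c$ for some $c>0$, and the claim follows.
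\end{proof}

\section{Main Theorem and Applications}

Recall that $\beta_c=2\max(q,r)^2$. Define
$$
\delta=\begin{cases}\frac12-\frac{q^2+r^2}\beta&\text{if }\beta\geq2R^2,\\[2pt]
(1-q\sqrt\gamma)(1-r\sqrt\gamma)&\text{if }\beta\leq2R^2,\end{cases}
\qquad
b_n=\frac{h_n^R}n=\frac{n^{R\sqrt\gamma-1}}{(\log2n)^{3R\sqrt\gamma/4}}.
$$
If $\beta>\beta_c$, then $0<\delta<\frac12$. The variable $A_n(0)$ is a real-analytic function of $(a_1,\dots,a_{n-1},\omega)$ with non-zero mean, so it is almost surely non-zero.

\begin{theorem}\label{T:main}
Let $q,r\geq1$ and $\beta>0$, and let $\K$ and $C_*$ be as in \eqref{E:K}. The following statements hold for every $\rho>0$.

{\rm(i)} If $\beta>\beta_c$, there is a random variable $M$, with $\E M=1$ and $M\neq0$ almost surely, such that
$$
\E\bigl|n^{-\gamma qr}A_n-C_*M\K\bigr|_\rho=O(n^{-\delta}).
$$
For every $\delta'<\delta$, we have $|n^{-\gamma qr}A_n-C_*M\K|_\rho=O(n^{-\delta'})$ almost surely. If $\delta'>\delta$ and $\rho$ is large, this bound fails even in probability.

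{\rm(ii)} If $\beta=\beta_c$ and $q\neq r$, there is again an $M$ with $\E M=1$ and $M\neq0$ almost surely, such that $\E|n^{-\gamma qr}A_n-C_*M\K|_\rho\to0$.

{\rm(iii)} If $\beta=\beta_c$ and $q=r$, then $n^{-\gamma qr}|A_n|_\rho\to0$ in probability. Nevertheless, $|A_n/A_n(0)-\K|_\rho\to0$ in probability.

{\rm(iv)} If $\beta<\beta_c$, then $|A_n|_\rho/b_n$ is tight. There is a point $x_*\in\C^R$ such that no subsequence of $A_n(x_*)/b_n$ converges to zero in probability, and no subsequence of $A_n(x_*)/A_n(0)$ converges in probability to a constant.
\end{theorem}

\begin{proof}
Note that $\beta>\beta_c$ means $s>2\max(q,r)$.

(i) Let $p=\min(2,s/R)$, so that $p>1$. By \eqref{E:N} we have $\sigma_m\lesssim m^{-1}N_m(pR)^R$. Hence, by \eqref{E:growth},
$$
\E\tau_m^p\lesssim m^{1-p+p^2R^2/s^2-p\gamma qr}=m^{-p\delta}.
$$
By Proposition~\ref{P:factor}, the martingale $M_m$ is bounded in $L^p$. Its limit $M$ has mean one, and $\E|M-M_m|\lesssim m^{-\delta}$ when $m$ is a power of two. The mean of the right-hand side of \eqref{E:factor} is $O(n^{-\delta})$. Together with Lemma~\ref{L:mean}, this proves the $L^1$ estimate.

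Let $\eta>0$. By the Borel--Cantelli lemma, $\tau_m+|M-M_m|=O(m^{-\delta+\eta})$ almost surely along powers of two. Each term in \eqref{E:factor}, divided by $\frac mn\tau_m$, has bounded moments of every order. So almost surely all these quotients are at most $n^\eta$ once $n$ is large. This proves the almost sure estimate.

Next we show that $M\neq0$. Fix $k$ and condition on $(a_j)_{j>k}$. Every $M_m$ is then a polynomial in $a_1,\bar a_1,\dots,a_k,\bar a_k$ of degree at most $Rk$. For almost every value of $(a_j)_{j>k}$, these polynomials converge almost everywhere on the polydisk. Since they lie in a finite-dimensional space, the limit is a polynomial. It vanishes either identically or on a null set, so
$$
\PP\bigl(M=0\bigm|(a_j)_{j>k}\bigr)\in\{0,1\}\quad\text{almost surely.}
$$
As $k$ was arbitrary, $\{M=0\}$ agrees with a tail event up to a null set. Kolmogorov's zero-one law and $\E M=1$ show that it has probability zero.

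It remains to see that $\delta$ is optimal. For each $\eta>0$, we have $\tau_m\geq m^{-\delta-\eta}$ with probability tending to one. When $\beta>2R^2$, this follows from the non-vanishing of the limit of \eqref{E:M} with $(q,r)$ replaced by $(R,R)$. When $\beta\leq2R^2$, it follows from Theorem~\ref{T:CMN} and
\begin{equation}\label{E:sigma low}
\sigma_m\gtrsim m^{-1}\|u_m\|_\infty^R .
\end{equation}
Apply Proposition~\ref{P:lower} with $\kappa=\K(x_*)$. With probability bounded away from zero,
$$
n^{-\gamma qr}|A_n(x_*)-\K(x_*)A_n(0)|\gtrsim n^{-\delta-\eta}.
$$
This rules out every exponent $\delta'>\delta$ when $\rho\geq|x_*|$.

(ii) Whenever $s<2R$ and $0<p<s/R$, Proposition~\ref{P:norms}(i) gives
\begin{equation}\label{E:tau}
\E\tau_m^p\lesssim(m^{-\gamma qr}b_m)^p=m^{-p\delta}(\log2m)^{-3pR/(2s)}.
\end{equation}
In the present case $\delta=0$ and $R<s<2R$. Choose $p\in(1,s/R)$ with $3pR>2s$. Then
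$$
\sum_j\E|M_{2^{j+1}}-M_{2^j}|^p\lesssim\sum_j(j+1)^{-3pR/(2s)}<\infty .
$$
Since $1<p<2$, Burkholder's inequality shows that $M_m$ converges in $L^p$. As $\E\tau_m\to0$, the mean of the right-hand side of \eqref{E:factor} tends to zero. The proof that $M\neq0$ is the same as in (i).

(iii) Here $R=s$, and $\mu_mM_m=\|u_m\|_R^R=m^{-1}N_m(s)^s$. By Proposition~\ref{P:norms},
\begin{equation}\label{E:critical}
M_m\to0\qquad\text{and}\qquad\frac{\sigma_m}{\mu_mM_m}=\Bigl(\frac{N_m(2s)}{N_m(s)}\Bigr)^s\to0
\end{equation}
in probability. H\"older's inequality, \eqref{E:shift}, and Lemma~\ref{L:mean} give $|W_m(\phi)|\lesssim\mu_mM_m$ for $|\phi|\leq\rho/m$. Fix $L>R$ and take $m=\lfloor n/L\rfloor$. By Schwarz's lemma and \eqref{E:W},
$$
|\E_mA_n-M_m\E A_n|_\rho\lesssim L^{-1}n^{\gamma qr}M_m,
$$
with a constant independent of $L$. Combining this with Proposition~\ref{P:upper}, Lemma~\ref{L:mean}, and \eqref{E:critical}, we find
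$$
\Bigl|\frac{A_n}{n^{\gamma qr}M_m}-C_*\K\Bigr|_\rho\leq O(L^{-1})+o(1),
$$
where the last term tends to zero in probability for each fixed $L$. Since $L$ is arbitrary and $M_m\to0$, both claims follow.

(iv) Now $s<2\max(q,r)<2R$. Suppose first that $s<R$. By H\"older's inequality and \eqref{E:shift},
$$
|A_n|_\rho\lesssim\|u_{n-1}\|_R^R\lesssim n^{-1}N_{n-1}(R)^R,
$$
so tightness follows from Proposition~\ref{P:norms}(i).

If instead $s\geq R$, then $2\min(q,r)<s<2\max(q,r)$, and so $\delta<0$. Proposition~\ref{P:factor} gives
$$
n^{-\gamma qr}|A_n|_\rho\lesssim1+\sum_{m=1,2,4,\dots,m_n}\OO_m(\tau_m).
$$
Take moments of order $p=\frac12$ and use \eqref{E:tau}. Since $\delta<0$, the resulting sum is bounded by a multiple of its last term. Hence $\E|A_n|_\rho^{1/2}\lesssim b_n^{1/2}$, which again gives tightness.

Finally, let $x_*$ and $m$ be as in Proposition~\ref{P:lower}. By \eqref{E:sigma low} and Theorem~\ref{T:CMN}, the sequence $b_n/\sigma_m$ is tight. So for each $\kappa\in\C$, no subsequence of $(A_n(x_*)-\kappa A_n(0))/b_n$ tends to zero in probability. Taking $\kappa=0$ proves the claim about $A_n(x_*)/b_n$. Since $A_n(0)/b_n$ is tight, it also follows that no subsequence of $A_n(x_*)/A_n(0)$ converges in probability to $\kappa$.
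\end{proof}

The following consequence does not depend on how the different sizes $n$ are coupled.

\begin{corollary}\label{C:iff}
If $\beta\geq2\max(q,r)^2$, then $A_n/A_n(0)\to\K$ in probability, uniformly on compact subsets of $\C^R$. If $\beta<2\max(q,r)^2$, then no subsequence of $A_n/A_n(0)$ converges in probability to a deterministic function.
\end{corollary}

For two factors, this is a law of large numbers for the coefficients of $Z_n$.

\begin{corollary}\label{C:coeff}
Write $Z_n(z)=\sum_{k=0}^nc_kz^{-k}$. The random probability measures
$$
\pi_n=\frac{\sum_k|c_k|^2\,\delta_{k/n}}{\sum_k|c_k|^2}
$$
on $[0,1]$ converge weakly, in probability, to a deterministic limit if and only if $\beta\geq2$. The limit has density proportional to $(v(1-v))^{\gamma-1}$.
\end{corollary}

\begin{proof}
Take $q=r=1$. Parseval's identity gives $A_n(x)/A_n(0)=\int e^{-iv(x_1-x_2)}\,d\pi_n(v)$. Put $t=\frac12(x_1-x_2)$. By \cite[Corollary~4.3]{KR} and Poisson's integral for the Bessel function,
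$$
\K(x)=\Gamma(\gamma+\tfrac12)\bigl(\tfrac2t\bigr)^{\gamma-\frac12}e^{-it}J_{\gamma-\frac12}(t)
=\frac{\Gamma(2\gamma)}{\Gamma(\gamma)^2}\int_0^1e^{-2itv}(v(1-v))^{\gamma-1}\,dv .
$$
The functions $v\mapsto e^{-2itv}$ with $t\in\R$ span a dense subspace of $C[0,1]$. Thus weak convergence of $\pi_n$ in probability is equivalent to convergence of its transform for all $t>0$, and also for all complex $t$. Corollary~\ref{C:iff} now gives both this result and Theorem~\ref{T:two}.
\end{proof}

Since the convergence in Corollary~\ref{C:iff} is locally uniform, we may also differentiate at $x=0$.

\begin{corollary}
For integers $1\leq j\leq r$ and $\beta\geq2r^2$, and with $q=r$,
$$
\frac{\int_0^{2\pi}|Z_n'(e^{i\theta})|^{2j}|Z_n(e^{i\theta})|^{2r-2j}\,d\theta}{n^{2j}\int_0^{2\pi}|Z_n(e^{i\theta})|^{2r}\,d\theta}
\longrightarrow\partial_1\cdots\partial_j\,\partial_{r+1}\cdots\partial_{r+j}\K(0)
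$$
in probability. For $j=r=1$ the limit is $(\beta+2)/(2\beta+8)$.
\end{corollary}

\end{document}
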